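\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newcommand{\CC}{\overline{\mathbb C}}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\sm}{\smallsetminus}
\newcommand{\Sw}{\'Swi\k{a}tek}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title[Bounded Type Cubic Siegel Disks]{On Boundaries of Bounded Type Cubic Siegel Disks: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

Suppose that $\Delta$ is a fixed Siegel disk of a polynomial $P$. Here are two properties which its boundary may have:

\smallskip
({\bf Q}) ``$\partial\Delta$ is a quasicircle.''

({\bf C}) ``$\partial\Delta$ contains a critical point of $P$.''
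\smallskip

\noindent
Zakeri showed that both hold when $P$ is cubic and the rotation number is of bounded type (\cite{Zakeri1}, Theorem 14.7). We give a proof of his theorem which uses only textbook results.

\medskip\noindent
{\bf Theorem \ref{main}.} {\it If a cubic polynomial has a fixed Siegel disk with rotation number of bounded type, then this disk is bounded by a quasicircle on which at least one of the two critical points lies.}
\medskip

In degree $2$, the corresponding theorem of Douady, Ghys, Herman and Shishikura comes from a surgery on a single Blaschke product \cite{Douady}. In degree $3$, Zakeri operated on a whole family of Blaschke products and showed, by a study of two parameter spaces, that every cubic is obtained in this way.

The shortest earlier proof that we know is Shishikura's, which works for polynomials of any degree; accounts of it appear in \cite{Zakeri2} and \cite{Zhang}. He reflects $P$ across an invariant curve inside $\Delta$ to get a Blaschke product, and concludes that these curves are quasicircles with a common constant. The surgery is short, but the proof draws on three substantial inputs:
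\begin{enumerate}
\item[(i)] compactness of the family of Blaschke products which arise;
\item[(ii)] \Sw's cross-ratio inequality \cite{Swiatek}, the quasisymmetric linearization that Herman deduced from it \cite{Herman3}, and Herman's proof that the constants are uniform in compact families \cite{Herman4};
\item[(iii)] for ({\bf C}), the theorem of Ghys and Herman \cite{Ghys}, \cite{Herman1}, which rests on the global linearization theorem for analytic circle diffeomorphisms. (One can quote the later theorem of Graczyk and \Sw\ \cite{GS} instead.)
\end{enumerate}

We keep Shishikura's surgery and use none of these inputs. The main new step is Lemma \ref{modulus}. When an annulus around an arc is pulled back, the fraction of its modulus which is lost is at most the value of a harmonic measure at a critical value. The harmonic measures belonging to disjoint arcs add up to at most $1$. So the total loss along an orbit is bounded in terms of the degree, no matter where the critical points are. This removes the need for compactness and for any local analysis near the critical points.

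The closest precedent is Section 4 of Zhang's paper \cite{Zhang}, where Shishikura's theorem is extended to rational maps. Zhang obtains bounds independent of the Blaschke product by pulling back closed geodesics in the complement of two arcs. His argument is much longer and uses the relative Schwarz lemma of Buff and Ch\'eritat. Extremal length is also the tool in the near-degenerate theory of \cite{DL}, \cite{Lim} and \cite{DLZ}, which is aimed at harder problems.

The paper is arranged as follows. Section \ref{sec:modulus} proves the modulus inequality. Section \ref{sec:qs} turns it into a quasisymmetric bound by starting from a shortest interval, as \Sw\ and Herman do.

Section \ref{sec:surgery} proves ({\bf Q}). Its two steps are Shishikura's (compare \cite{Shishikura} and \cite{Zhang}, Section 3). The only change is a marked point, which takes care of a critical orbit falling into $\Delta$.

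Section \ref{sec:critical} deduces ({\bf C}) from ({\bf Q}) by estimating the Taylor series of the linearizing map. Passing to the Schwarzian derivative in a conjugacy equation is a device of Herman \cite{Herman2}, and combining it with the area of $\Delta$ is an idea of Graczyk and \Sw\ \cite{GS}.

\medskip\noindent
{\bf Notation and Background.} We write $\DD$ for the unit disk, $\TT$ for the unit circle, and $e(x)=e^{2\pi ix}$. A {\it $K$-quasicircle} is the image of $\TT$ under a $K$-quasiconformal homeomorphism of the sphere $\CC$. An increasing homeomorphism $\psi$ of $\RR$ is {\it $k$-quasisymmetric} if the images of any two adjacent intervals of equal length have lengths in ratio at most $k$.

Besides the Measurable Riemann Mapping Theorem, the removability of analytic curves, and the compactness of $K$-quasiconformal maps normalized at three points, we need the following facts (see \cite{LV}).
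\begin{enumerate}
\item[(F1)] (Beurling--Ahlfors) If $\psi$ is $k$-quasisymmetric and $\psi(x+1)=\psi(x)+1$, then $e(x)\mapsto e(\psi(x))$ extends to a $K(k)$-quasiconformal homeomorphism of $\DD$ fixing $0$.
\item[(F2)] If uniformly quasiconformal homeomorphisms of $\CC$ agree at three points and their Beltrami coefficients converge almost everywhere to $\mu$, then the maps converge to a quasiconformal homeomorphism with coefficient $\mu$.
\item[(F3)] A conformal map from $\DD$ onto a domain bounded by a $K$-quasicircle extends to a $K^2$-quasiconformal homeomorphism of $\CC$.
\item[(F4)] (Bojarski) The derivatives of a quasiconformal map between plane domains are locally in $L^p$ for some $p>2$.
\end{enumerate}
From Fatou--Julia theory we use that $\partial\Delta$ lies in the Julia set and in the closure of the union of the critical orbits \cite{Milnor}.

The rotation number $\theta$ is of bounded type throughout. Thus there is a constant $\alpha\geq 1$ such that
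\begin{enumerate}
\item[(A1)] $\operatorname{dist}(n\theta,\ZZ)\geq 1/(\alpha n)$ for all $n\geq 1$;
\item[(A2)] each interval of length $\delta\leq 1$ contains, modulo $1$, a point $n\theta$ with $0\leq n\leq\alpha/\delta$.
\end{enumerate}
The first is the usual characterization of bounded type. For the second, take a convergent $p/q$ of $\theta$ with $q>3/\delta$ and $q$ comparable to $1/\delta$. For $0\leq n<q$, the point $n\theta$ is within $1/q$ of $np/q$, and $np/q$ runs through all multiples of $1/q$ modulo $1$.

\section{A Modulus Inequality}
\label{sec:modulus}

\noindent
{\bf Definition (Modulus and Potential).} Let $T\subset\TT$ be an open arc whose closure is not $\TT$, and let $I\subset T$ be a nondegenerate closed arc. The {\it modulus} $m(I,T)$ is that of the annulus $\CC\sm(I\cup(\TT\sm T))$. The {\it potential} of the pair $(I,T)$ is the continuous function $u:\CC\to[0,1]$ which is harmonic in this annulus, equals $1$ on $I$, and equals $0$ on $\TT\sm T$.
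\medskip

The Dirichlet integral of $u$ is $1/m(I,T)$, and this is the least possible for a function with these values on the two arcs. For $0\leq t<1$, the set $U=\{u>t\}$ is a simply-connected domain, and $U\sm I$ is an annulus of modulus $(1-t)\,m(I,T)$. All of this is seen by mapping the annulus onto a round one, where $u$ becomes an affine function of $\log|z|$.

\begin{lem}[Pulling Back Moduli]
\label{modulus}
Let $B$ be a rational map of degree $d\geq 2$ which restricts to a homeomorphism of $\TT$. Given a pair $(I,T)$, put $I_j=B^{\circ j}(I)$ and $T_j=B^{\circ j}(T)$. If no point lies in more than $M$ of the arcs $T_1,\ldots,T_n$, then
$$m(I,T)\geq d^{-4(d-1)M}\,m(I_n,T_n).$$
\end{lem}

\begin{proof}
Let $m_j$ and $u_j$ be the modulus and potential of $(I_j,T_j)$, and let $t_j$ be the maximum of $u_j$ over the critical values of $B$. The sum $u_1+\cdots+u_n$ is at most $M$ on $\TT$ and is harmonic off $\TT$, so it is at most $M$ everywhere. Since $B$ has at most $2d-2$ critical values,
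\begin{equation}
\label{eqn:sum}
t_1+\cdots+t_n\leq(2d-2)M.
\end{equation}

We bound $m_{j-1}$ from below in two ways. First, $u_j\circ B$ equals $1$ on $I_{j-1}$, equals $0$ on $\TT\sm T_{j-1}$, and has Dirichlet integral $d/m_j$. Hence
$$m_{j-1}\geq m_j/d.$$
Second, if $t_j<1$, the simply-connected domain $U=\{u_j>t_j\}$ contains no critical value. So there is a univalent branch $g$ of $B^{-1}$ on $U$ which agrees with $(B|_{\TT})^{-1}$ on $I_j$. Its image misses $\TT\sm T_{j-1}$, because $U$ misses $\TT\sm T_j$. The annulus $g(U\sm I_j)$ therefore separates $I_{j-1}$ from $\TT\sm T_{j-1}$, and
$$m_{j-1}\geq(1-t_j)\,m_j.$$

For $t\geq 1/2$ we have $1/d\geq d^{-2t}$, and for $0\leq t\leq 1/2$ we have $1-t\geq 4^{-t}\geq d^{-2t}$. So $m_{j-1}\geq d^{-2t_j}m_j$ in all cases. Multiply these inequalities and apply (\ref{eqn:sum}).
\end{proof}

\section{The Quasisymmetric Bound}
\label{sec:qs}

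\begin{prop}[Uniform Quasisymmetry]
\label{qs}
Let $B$ be a rational map of degree $d\geq 2$ with $|B'|\leq d$ on $\TT$. Let $\psi$ be an increasing homeomorphism of $\RR$ such that
$$\psi(x+1)=\psi(x)+1,\qquad B(e(\psi(x)))=e(\psi(x+\theta)).$$
Then $\psi$ is $k$-quasisymmetric, where $k$ depends only on $d$ and $\theta$.
\end{prop}

\begin{proof}
All constants in this proof are positive and depend only on $d$ and $\theta$. For an interval $X\subset\RR$, let $|X|$ be its length and $\ell(X)=|\psi(X)|$.

{\it Step 1: Large scales.} We have $\ell(X+\theta)\leq d\,\ell(X)$. If $|X|=1/8$, the translates $X+n\theta$ with $0\leq n\leq 8\alpha$ cover $\RR/\ZZ$ by (A2), so $\ell(X)\geq c_0$. Together with periodicity, this shows that $\ell(X)$ is comparable to $|X|$ whenever $|X|\geq 1/8$.

{\it Step 2: Moduli and lengths.} Let $T$ be an open interval with $|T|\leq 7/8$, let $I\subset T$ be a closed interval, and let $L$ and $R$ be the components of $T\sm I$. We write $m(I,T)$ for the modulus of the image pair under $e\circ\psi$. If $z_1,z_2,z_3,z_4\in\TT$ are the images of the four endpoints in order, a M\"obius map carries the annulus of this pair to $\mathbb C\sm([-1,0]\cup[\chi,+\infty))$, where
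$$\chi=\frac{|z_1-z_2|\,|z_3-z_4|}{|z_2-z_3|\,|z_1-z_4|}.$$
So $m(I,T)$ is a positive increasing function of $\chi$ which tends to $0$ with $\chi$. Since $\ell(T)\leq 1-c_0$, these chords are comparable to the corresponding arcs. Hence a positive lower bound for $m(I,T)$ is equivalent to one for
\begin{equation}
\label{eqn:cr}
\frac{\ell(L)\,\ell(R)}{\ell(I)\,\ell(T)}.
\end{equation}

{\it Step 3: Small scales.} Fix $0<\delta\leq 1/8$. Choose $y$ so that $I^*=[y,y+2\delta]$ minimizes $\ell$ among all intervals of length $2\delta$, and put $T^*=(y-2\delta,y+4\delta)$. For this pair the ratio (\ref{eqn:cr}) is at least $1/3$, so $m(I^*,T^*)\geq c_1$.

Now take any $x$, and put $I=[x,x+\delta]$ and $T=(x-3\delta,x+4\delta)$. By (A2), $x+n\theta\in[y,y+\delta]$ modulo $1$ for some $0\leq n\leq\alpha/\delta$. Then $I+n\theta\subset I^*$ and $T+n\theta\supset T^*$ modulo $1$, so
$$m(I+n\theta,T+n\theta)\geq m(I^*,T^*)\geq c_1.$$
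By (A1), the points $\theta,\ldots,n\theta$ of $\RR/\ZZ$ are at least $\delta/\alpha^2$ apart. Hence no point lies in more than $7\alpha^2+1$ of the arcs $T+\theta,\ldots,T+n\theta$, and Lemma \ref{modulus} gives $m(I,T)\geq c_2$. By Step 2, it follows that
$$\ell(I)\leq C\min\{\ell(L),\ell(R)\}.$$
By Step 1, this inequality also holds for $\delta>1/8$, after increasing $C$.

We have shown that prolonging an interval at either end by a third of its length multiplies $\ell$ by at most $1+C$. Since $(4/3)^3>2$, we can take $k=(1+C)^3$.
\end{proof}

\section{Surgery along Invariant Curves}
\label{sec:surgery}

From here on, $P$ is a cubic polynomial with a fixed Siegel disk $\Delta$ of rotation number $\theta$, centered at $0$. Put $\lambda=e(\theta)$ and let $h:\DD\to\Delta$ be a conformal isomorphism with $h(0)=0$, so that
\begin{equation}
\label{eqn:lin}
h(\lambda z)=P(h(z)).
\end{equation}
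For $0<r<1$, put $D_r=h(\{|z|<r\})$ and $\Gamma_r=\partial D_r$.

The closure of an orbit which enters $\Delta$ is disjoint from $\partial\Delta$. Hence at most one of the two critical orbits enters $\Delta$. If one does, let $b$ be its first point in $\Delta$; otherwise let $b=0$. Write $b=h(a)$ and fix $r_0$ with $|a|<r_0<1$. In the next two statements $r_0<r<1$, and we abbreviate $D=D_r$, $\Gamma=\Gamma_r$.

\begin{lem}[Shishikura's Symmetric Model]
\label{model}
There are a quasiconformal homeomorphism $\varphi$ of $\CC$ and a rational map $B$ of degree $5$ such that
\begin{enumerate}
\item[(a)] $\varphi(D)=\DD$ and $\varphi(b)=0$;
\item[(b)] $B\circ\varphi=\varphi\circ P$ on $\CC\sm D$;
\item[(c)] $\overline\partial\varphi=0$ at almost every point whose $P$-orbit avoids $D$;
\item[(d)] $|B'|\leq 3$ on $\TT$.
\end{enumerate}
\end{lem}

No bound on the dilatation of $\varphi$ as $r\to 1$ is claimed.

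\begin{proof}
Choose $r'\in(r,1)$ and a closed round disk $E\subset D$ centered at $b$. Let $\tau$ map $\CC\sm D_{r'}$ anticonformally onto $E$, with $\tau(\infty)=b$. Extend $\tau$ by an orientation-reversing diffeomorphism between the closed annuli $\overline{D_{r'}}\sm D$ and $\overline{D\sm E}$ which is the identity on $\Gamma$. On $D$, define $\tau$ as the inverse of the map just constructed. Then $\tau$ is a quasiconformal reflection in $\Gamma$. It preserves the annulus $A=D_{r'}\sm E$ and is anticonformal off $\overline A$. Set
$$F=\begin{cases}P&\text{on }\CC\sm D,\\ \tau\circ P\circ\tau&\text{on }\overline D.\end{cases}$$
The two formulas agree on $\Gamma$, so $F$ is quasiregular. It commutes with $\tau$ and preserves both $A$ and $\partial A$. Its degree is $5$, since $F^{-1}(\infty)$ consists of $\infty$ three times and the reflections of the two $P$-preimages of $b$ outside $D$, counted with multiplicity. Moreover, $F$ is holomorphic near every $z$ such that $z$ and $F(z)$ are both outside $\overline A$.

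Let $\sigma_0$ be the standard conformal structure. Put $\sigma=\sigma_0$ on $A\sm D$ and $\sigma=\tau^*\sigma_0$ on $A\cap D$. This structure on $A$ is invariant under $F$ and $\tau$. Pull it back by the iterates of $F$ to $\bigcup_nF^{-n}(A)$, and put $\sigma=\sigma_0$ elsewhere. Along an orbit which enters $A$, every step before the step of entry is holomorphic, so $\sigma$ has bounded dilatation. Along an orbit which avoids $\overline A$, the map $F$ is holomorphic and $\tau$ is anticonformal. The remaining orbits land in $\partial A$ and form a null set. Hence $\sigma$ is invariant under $F$ and $\tau$.

Let $\varphi$ be the quasiconformal map with $\varphi^*\sigma_0=\sigma$ which sends $b,h(r),\infty$ to $0,1,\infty$. Then $B=\varphi\circ F\circ\varphi^{-1}$ is rational of degree $5$ and satisfies (b). The anticonformal map $\varphi\circ\tau\circ\varphi^{-1}$ fixes $1$ and exchanges $0$ and $\infty$, so it is $z\mapsto 1/\overline z$. Comparing fixed points gives $\varphi(\Gamma)=\TT$, hence (a). A $P$-orbit which avoids $D$ is an $F$-orbit, and it can meet $A$ only in $A\sm D$, where $\sigma=\sigma_0$. This gives (c).

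Finally, $B(z)/z^3$ is holomorphic on $\CC\sm\DD$ and has modulus $1$ on $\TT$, so $|B(z)|\leq|z|^3$ for $|z|\geq 1$. On $\TT$, the quantity $zB'/B$ equals both $\partial\arg B/\partial\arg z$, which is nonnegative, and $\partial\log|B|/\partial\log|z|$, which is at most $3$. This is (d).
\end{proof}

\begin{prop}[Invariant Curves are Uniform Quasicircles]
\label{uniform}
$\Gamma_r$ is a $K$-quasicircle, with $K$ independent of $r\in(r_0,1)$.
\end{prop}

\begin{proof}
Write $\varphi(h(re(x)))=e(\psi(x))$, where $\psi$ is an increasing homeomorphism of $\RR$. By Lemma \ref{model}, Proposition \ref{qs} applies with $d=5$. So by (F1), the circle map $z\mapsto\varphi(h(rz))$ has a quasiconformal extension $\Psi$ to $\DD$ which fixes $0$ and has dilatation bounded in terms of $\theta$. The homeomorphism $g(z)=z+(1-|z|)a/r$ of $\overline\DD$ is the identity on $\TT$, sends $0$ to $a/r$, and changes distances by a factor between $1-|a|/r_0$ and $2$. Hence
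$$H:\overline D\to\overline\DD,\qquad H(h(rz))=\Psi(g^{-1}(z))$$
is $K$-quasiconformal with $K$ independent of $r$. It agrees with $\varphi$ on $\Gamma$ and at $b$. In other words, the homeomorphism $\eta=\varphi^{-1}\circ H$ of $\overline D$ fixes $b$ and every point of $\Gamma$.

Let $U$ be a Fatou component which eventually maps to $\Delta$, and let $n\geq 0$ be the least integer with $P^{\circ n}(U)=\Delta$. By the choice of $b$, the proper map $P^{\circ n}:U\to\Delta$ has no critical value other than $b$. So it has the form $z\mapsto z^\nu$ in suitable disk coordinates, with $b$ corresponding to $0$. It follows that $G=U\cap P^{-n}(D)$ is a Jordan domain with analytic boundary, compactly contained in $U$. Call $G$ a {\it drop} of depth $n$. There are finitely many drops of each depth, and the union of all drops is the set of points whose orbits meet $D$.

Since $\eta$ fixes $b$, it lifts under $P^{\circ n}$ to a homeomorphism $\eta_G$ of $\overline G$. We choose the lift which fixes one point of $\partial G$, and therefore every point of $\partial G$. By Lemma \ref{model}(b), on $G$ we have
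$$B^{\circ n}\circ(\varphi\circ\eta_G)=\varphi\circ P^{\circ n}\circ\eta_G=\varphi\circ\eta\circ P^{\circ n}=H\circ P^{\circ n}.$$
Thus $\varphi\circ\eta_G$ is $K$-quasiconformal on $G$.

Define $\varphi_N$ to be $\varphi\circ\eta_G$ on each drop $G$ of depth at most $N$, and $\varphi$ elsewhere. These homeomorphisms agree with $\varphi$ on $\Gamma$. They are quasiconformal, with dilatation at most the larger of $K$ and the dilatation of $\varphi$. At almost every point their Beltrami coefficients are eventually constant in $N$. The limit has modulus at most $(K-1)/(K+1)$ on the drops, and by Lemma \ref{model}(c) it vanishes almost everywhere else. By (F2), the $\varphi_N$ converge to a $K$-quasiconformal homeomorphism of $\CC$, which maps $\Gamma$ onto $\TT$.
\end{proof}

\begin{cor}
\label{extend}
The map $h$ extends to a quasiconformal homeomorphism of $\CC$. In particular, $\partial\Delta$ is a quasicircle.
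\end{cor}

\begin{proof}
By (F3), the maps $z\mapsto h(rz)$ of $\DD$ extend to $K^2$-quasiconformal homeomorphisms of $\CC$. As $r\to 1$, they converge on $\DD$ to the injective map $h$. By compactness, a subsequence converges on $\CC$ to a quasiconformal homeomorphism.
\end{proof}

\section{Critical Points on the Boundary}
\label{sec:critical}

It remains to prove ({\bf C}). We will see that if it failed, $h$ would continue analytically across $\TT$. In this section constants may depend on $P$. For a power series $f=\sum f_nz^n$, put
$$\|f\|_r^2=\int_0^1|f(re(x))|^2\,dx=\sum|f_n|^2r^{2n}.$$
Let $S=\sum s_nz^n$ be the Schwarzian derivative of $h$, and let $v=\sum v_nz^n$ be a branch of $(h')^{-1/2}$ on $\DD$. Let $S_P$ be the Schwarzian derivative of $P$, a rational function whose poles are the critical points of $P$. The definition of the Schwarzian, and its chain rule applied to (\ref{eqn:lin}), give
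\begin{gather}
\label{eqn:ode}
v''=-\tfrac12Sv,\\
\label{eqn:cocycle}
\lambda^2S(\lambda z)-S(z)=S_P(h(z))\,h'(z)^2.
\end{gather}

\begin{lem}
\label{smooth}
If $\partial\Delta$ contains no critical point, then $\sum|v_n|<\infty$ and $v$ has no zero in $\overline\DD$.
\end{lem}

\begin{proof}
By Corollary \ref{extend} and (F4), $h'\in L^p(\DD)$ for some $p>2$. Since $\|h'\|_r$ increases with $r$, H\"older's inequality gives, for $1/2\leq r<1$,
$$(1-r)\|h'\|_r^2\leq\iint_{r<|z|<1}|h'|^2\leq C(1-r)^{1-2/p}.$$
By hypothesis $S_P\circ h$ is bounded. Cauchy's formula for the $n$-th coefficient of (\ref{eqn:cocycle}), on the circle of radius $1-1/(n+2)$, then yields
$$|\lambda^{n+2}-1|\,|s_n|\leq C(n+2)^{2/p}.$$
For $N\geq 2$, the points $1,\lambda,\ldots,\lambda^{N+2}$ are at least $c/N$ apart by (A1), so $\sum_{n\leq N}|\lambda^{n+2}-1|^{-1}\leq CN\log N$. Hence $\sum_{n\leq N}|s_n|\leq CN^{2-\epsilon}$ for some $0<\epsilon<1/2$. Summation by parts gives
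\begin{equation}
\label{eqn:major}
\sum|s_n|r^n\leq C(1-r)^{\epsilon-2}\qquad(0\leq r<1).
\end{equation}
By (\ref{eqn:ode}) and (\ref{eqn:major}), the function $\hat v(r)=\sum|v_n|r^n$ satisfies $\hat v''\leq C(1-r)^{\epsilon-2}\hat v$. Integrating twice, we get
$$\hat v(r)\leq|v_0|+|v_1|+C\int_0^r(1-t)^{\epsilon-1}\hat v(t)\,dt.$$
By Gronwall's inequality $\hat v$ is bounded, so $\sum|v_n|<\infty$.

Now suppose that $v(\zeta)=0$ for some $\zeta\in\TT$. If $v(r\zeta)=O((1-r)^\beta)$ with $0\leq\beta\leq 1/2$, then $v''(r\zeta)=O((1-r)^{\beta+\epsilon-2})$ by (\ref{eqn:ode}) and (\ref{eqn:major}). Integrating along the radius, first from $0$ and then from $\zeta$, gives $v(r\zeta)=O((1-r)^{\beta+\epsilon})$. Starting with $\beta=0$, we reach an exponent greater than $1/2$ in finitely many steps. But then $(1-r)|h'(r\zeta)|\to\infty$, which Cauchy's estimate forbids since $h$ is bounded.
\end{proof}

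\begin{thm}[Zakeri]
\label{main}
If a cubic polynomial has a fixed Siegel disk with rotation number of bounded type, then this disk is bounded by a quasicircle on which at least one of the two critical points lies.
\end{thm}

\begin{proof}
By Corollary \ref{extend}, $\partial\Delta$ is a quasicircle. Assume that it contains no critical point. Choose $\rho>0$ so that $S_P$ and $S_P'$ are bounded on the open $2\rho$-neighborhood $V$ of $\overline\Delta$. Consider the approximations
$$w(z)=\sum_{n\leq N}v_nz^n,\qquad g(z)=\int_0^zw(\zeta)^{-2}\,d\zeta$$
to $v$ and $h$. By Lemma \ref{smooth}, there is an $M>1$ such that for all large $N$,
\begin{equation}
\label{eqn:start}
1/M<|w|<M\quad\text{and}\quad|g-h|<\rho\quad\text{on }\overline\DD.
\end{equation}
Fix such an $N$. Call a radius $r\in[1,2]$ {\it admissible} if $1/(2M)<|w(z)|<2M$ and $g(z)\in V$ for all $|z|\leq r$. The constants below are independent of $N$ and $r$.

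Let $r$ be admissible. The function $f=(S_P\circ g)\,w^{-4}$ is holomorphic for $|z|\leq r$, where it satisfies $|f|\leq C$ and $|f'|\leq C(1+|w'|)$. Its Taylor series agrees with that of (\ref{eqn:cocycle}) through degree $N$. So $|s_n|\leq C(n+1)|f_n|$ for $n\leq N$, by (A1). Put $S_N=\sum_{n\leq N}s_nz^n$. By (\ref{eqn:ode}), $w''$ is a truncation of the polynomial $-\frac12S_Nw$, and truncation does not increase the norms $\|\cdot\|_t$. Hence for $0\leq t\leq r$,
$$\|w''\|_t\leq M\|S_N\|_t\leq C\|(zf)'\|_t\leq C(1+\|w'\|_t).$$
On the other hand, integration along radii gives
$$\|w'\|_t\leq|v_1|+\int_0^t\|w''\|_s\,ds.$$
By Gronwall's inequality $\|w'\|_r\leq C$, and so $\|w''\|_r\leq C$. The Cauchy--Schwarz inequality now shows that for $|z|\leq r$,
$$|w'(z)|\leq|v_1|+r\Big(\sum_{n\geq 2}(n-1)^{-2}\Big)^{1/2}\|w''\|_r\leq C.$$
Also $|g'|\leq 4M^2$. Thus one constant $C_1$ bounds both $|w'|$ and $|g'|$ on every disk of admissible radius.

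Choose $0<\kappa<1$ with $C_1\kappa<\min\{\rho,1/(2M)\}$. We claim that $1+\kappa$ is admissible. Otherwise, since $1$ is admissible and admissibility is an open condition, the admissible radii form an interval $[1,r_*)$ with $r_*\leq 1+\kappa$. Along each radial segment from $\TT$ to the circle $|z|=r_*$, the functions $w$ and $g$ vary by at most $C_1\kappa$. By (\ref{eqn:start}) this makes $r_*$ admissible, which is absurd.

Cauchy's estimate now gives $|v_n|\leq 2M(1+\kappa)^{-n}$ for $n\leq N$, and hence for all $n$, because $\kappa$ does not depend on $N$. So $v$ is holomorphic near $\overline\DD$, and it has no zero on $\overline\DD$. Since $h'=v^{-2}$, the map $h$ extends to a bounded holomorphic function on a disk $\Omega$ of radius greater than $1$ centered at $0$, where (\ref{eqn:lin}) persists. The bounded open set $h(\Omega)$ is then invariant under $P$, so it lies in the Fatou set. Yet it contains $\partial\Delta$, which lies in the Julia set. This contradiction proves the theorem.
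\end{proof}

\end{document}
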